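\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title[Tangent Vectors beyond Fujita's Bound]{Adjoint Line Bundles That Fail to Separate Tangent Vectors beyond Fujita's Bound}
\author{Claude}
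\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14F18, 14B05}

\begin{document}

\begin{abstract}
We construct a smooth projective $3$-fold $X$, a point $x$ and a nef and big line bundle $M$ such that $M^d\cdot Z\geq 5^d$ for every $d$-dimensional subvariety $Z$ through $x$, while $K_X+M$ does not separate tangent vectors at $x$. For $\Q$-divisors, the same happens in every dimension $n\geq3$ with the constant $n+2+\frac4{25}$, which exceeds the constant in Fujita's very ampleness conjecture.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and subvarieties are irreducible.

A basic problem on linear series is to decide how much positivity must be added to the canonical bundle in order to obtain a morphism or an embedding. The expected answer goes back to \cite{Fujita87}.

\begin{conj}[Fujita]\label{conj:Fujita}
If $L$ is an ample line bundle on a smooth projective $n$-fold $X$, then $K_X+mL$ is free for $m\geq n+1$ and very ample for $m\geq n+2$.
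\end{conj}

Reider \cite{Reider} proved both parts for surfaces. Freeness was obtained by Ein and Lazarsfeld \cite{EL} for $n=3$ and by Kawamata \cite{Kawamata} for $n=4$. On $5$-folds, Ye and Zhu reached the bound $7$ in \cite{YZ17} and the bound $6$ in \cite{YZ20}. In arbitrary dimension, Angehrn and Siu \cite{AS} gave a quadratic bound and Han \cite{Han} a linear one. A proof of the freeness conjecture has now been announced in \cite{OpenAI}.

Most criteria of this kind do not require the divisor $M=mL$ to be a multiple of a line bundle. They only require lower bounds for the degrees $M^d\cdot Z$ of the subvarieties passing through the given point. The following statement is typical.

\begin{theorem}[Ein--Lazarsfeld \cite{EL}]\label{thm:EL}
Let $M$ be a nef and big line bundle on a smooth projective $3$-fold $X$, and let $x\in X$. Suppose that $M^3\geq 92$, that $M^2\cdot S\geq 7$ for all surfaces $S$ through $x$, and that $M\cdot C\geq 3$ for all curves $C$ through $x$. Then $K_X+M$ is free at $x$.
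\end{theorem}

The criteria of Helmke \cite{Helmke} and of \cite{YZ17} have the same shape. So do the theorems of Angehrn and Siu on freeness and on separation of two points, in which $M$ may be any nef and big $\Q$-divisor \cite[Theorems 5.8 and 5.9]{Kollar}. For separation of points on $3$-folds, see also \cite{Fujita94}.

Much less is known about tangent vectors. Demailly \cite{Demailly} obtained effective very ampleness with $2K_X$ in place of $K_X$. Bayer, Bertram, Macr\`i and Toda \cite{BBMT} derived a numerical criterion on $3$-folds, and from it the very ampleness of $K_X+6L$, assuming an inequality of Bogomolov--Gieseker type. On $\PP^n$, the bundle $K+M$ is very ample as soon as $M$ has degree greater than $n+1$. The constant $n+2$ therefore seems to leave a full unit to spare, and one may hope to prove the second half of Conjecture \ref{conj:Fujita} from the inequalities
\begin{equation}\label{eq:numerical}
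M^d\cdot Z\geq (n+2)^d\qquad\text{for all subvarieties $Z\ni x$, where $d=\dim Z$.}
\end{equation}
On surfaces this works. Reider's theorem shows that a nef line bundle $M$ satisfying \eqref{eq:numerical} has an adjoint which separates tangent vectors at $x$.

We show that it does not work in higher dimension. For every $n\geq 3$ we construct a smooth projective $n$-fold $X$, a point $x$ and a semiample and big $\Q$-divisor $L$, with $5L$ integral, such that $L^d\cdot Z\geq 1$ for all $Z\ni x$ and
\[
K_X+\ceil{mL}\ \text{ does not separate tangent vectors at $x$ for any } 0<m\leq n+2+\tfrac4{25}
\]
(Theorem \ref{thm:main}). When $n=3$, the divisor $M=5L$ is a line bundle satisfying \eqref{eq:numerical}, and $|K_X+M|$ defines a morphism near $x$ which is ramified at $x$ (Corollary \ref{cor:line-bundle}). In every dimension $n\geq3$ there is also an example with an ample $\Q$-divisor and strict inequalities (Corollary \ref{cor:ample}).

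This does not disprove Conjecture \ref{conj:Fujita}, because our $L$ is not an ample line bundle. It does show that the very ampleness conjecture cannot follow from a local numerical criterion of the kind recalled above.

The example contains an irreducible curve of degree one with twelve branches at $x$. Using a very singular curve of small degree to destroy local positivity is Miranda's idea \cite[Example 5.2.1]{Lazarsfeld}. Here the singularity must also be invisible to the canonical class, and we obtain it by substituting Klein's icosahedral invariants into the fourth division polynomial of an elliptic curve.

Section \ref{Sec-surface} studies the resulting surface in $\A^3$. In Section \ref{Sec-cover} we construct $X$ and estimate the degrees of its subvarieties. Section \ref{Sec-proof} contains the proof of the main theorem.

\section{The Icosahedral Group and the Division Surface}\label{Sec-surface}

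Let $G\subset \mathrm{SL}_2(\C)$ be the binary icosahedral group. It has order $120$ and acts freely on $\C^2\setminus\{0\}$. We use the following classical description of its invariants.

\begin{theorem}[Klein \cite{Klein}]\label{thm:Klein}
The ring $\C[y_1,y_2]^G$ is generated by forms $f,a,b$ of degrees $12,20,30$. They have simple zeros on $\PP^1$, no two of them have a common zero there, and they can be scaled so that
\[4a^3+27b^2=f^5.\]
\end{theorem}

Let $z$ be a variable of degree $10$ on which $G$ acts trivially. We write $\C[y,z]$ for the graded ring $\C[y_1,y_2,z]$ and put $S=\operatorname{Proj}\C[y,z]=\PP(1,1,10)$.

\begin{Def}
We set
\[\psi=z^6+5az^4+20bz^3-5a^2z^2-4abz-8b^2-a^3,\qquad \psi'=\frac{\partial\psi}{\partial z}.\]
These polynomials are $G$-invariant, of degrees $60$ and $50$. We denote by $\Sigma\subset S$ the set of twelve points given by $f=0$ and $z=-3b/2a$.
\end{Def}

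The roots of $\psi$ are the $z$-coordinates of the points of order $4$ on the curve $w^2=z^3+az+b$ (see \cite[Exercise 3.7]{Silverman}). We will only need the formula.

At a point of $\Sigma$ we have $z\neq0$, $a=-3z^2$ and $b=2z^3$. This suggests the substitution
\begin{equation}\label{eq:subst}
a=-3u^2,\qquad z=u(1+\alpha),\qquad b=u^3(2+\delta).
\end{equation}
Expanding gives the identities
\begin{align}
f^5&=27u^6\delta(\delta+4),\label{eq:f}\\
\psi&=u^6\bigl(\alpha^6+6\alpha^5+\delta(20\alpha^3+60\alpha^2+72\alpha)-8\delta^2\bigr),\label{eq:psi}\\
\psi'&=u^5\bigl(6\alpha^5+30\alpha^4+\delta(60\alpha^2+120\alpha+72)\bigr).\label{eq:dpsi}
\end{align}

Near $p\in\Sigma$, choose the square root $u$ of $-a/3$ for which $z/u=1$ at $p$. Then $\alpha$ and $\delta$ are holomorphic functions on a neighborhood of $p$ in $S$, and both vanish at $p$. Since $f$ has simple zeros, \eqref{eq:f} shows that $\delta=\beta^5$, where $\beta$ is a local coordinate on $\PP^1$. Hence $(\alpha,\beta)$ are local coordinates on $S$.

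\begin{Def}\label{def:w}
Let $w_p$ be the monomial valuation at $p$ with $w_p(\alpha)=5$ and $w_p(\beta)=4$.
\end{Def}

By \eqref{eq:psi} and \eqref{eq:dpsi}, the initial forms of $\psi/u^6$ and $\psi'/u^5$ with respect to $w_p$ are
\begin{equation}\label{eq:initial}
6\alpha(\alpha^4+12\beta^5)\qquad\text{and}\qquad 6(5\alpha^4+12\beta^5).
\end{equation}
Their weights are $25$ and $20$.

\begin{lemma}\label{lemma:psi}
\begin{enumerate}
\item The polynomial $\psi$ is irreducible.
\item The common zero set of $\psi$ and $\psi'$ in $S$ is $\Sigma$.
\item The map $(z,\psi',\psi):\A^3\to\A^3$ is finite of degree $3000$, and the origin is the only preimage of the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We take all factors of $\psi$ monic in $z$; they are homogeneous. By \eqref{eq:initial}, the curve $\psi=0$ has a branch at $p$ which meets the fibre $\beta=0$ with multiplicity $4$. So $\psi$ has an irreducible factor $\psi_1$ of degree at least $4$ in $z$. There is only one such factor, hence it is $G$-invariant. By Theorem \ref{thm:Klein}, the quotient $\psi/\psi_1$ is $1$, $z$ or $z^2+ca$ with $c\in\C$. The last two vanish at the points of $S$ where $z=a=0$, and there $\psi=-8b^2\neq0$. Thus $\psi=\psi_1$.

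(2) By (1), the curves $\psi=0$ and $\psi'=0$ have no common component. They avoid the singular point of $S$, and their intersection number is $60\cdot50/10=300$. The forms \eqref{eq:initial} are coprime, so each point of $\Sigma$ contributes $25\cdot 20/(5\cdot4)=25$. As $12\cdot25=300$, there is no other common zero.

(3) On $z=0$ we have $\psi'=-4ab$ and $\psi=-8b^2-a^3$. These vanish together only if $a=b=0$, that is, if $y_1=y_2=0$. So $z,\psi',\psi$ is a homogeneous system of parameters, and the degree is $10\cdot50\cdot60/10$.
\end{proof}

\section{A Ramified Cover and Degrees of Subvarieties}\label{Sec-cover}

In $\A^3$ the curve $\psi=\psi'=0$ has twelve components. We now replace $\A^3$ by another cover of $\A^3/G$, with the same formal germ at the origin, in which this curve is totally ramified at infinity.

Put $R=\C[y,z]^G$. Choose a linear form $\ell$ in $y_1,y_2$ such that no difference $g\ell-g'\ell$, with $g\neq g'$ in $G$, vanishes at a zero of $f$ on $\PP^1$. A general $\ell$ will do, because $G$ acts freely on $\C^2\setminus\{0\}$. Define
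\[P(\theta)=\prod_{g\in G}(\theta-g\ell),\qquad \Delta=\prod_{g\neq g'}(g\ell-g'\ell),\qquad F(\theta)=P(\theta)-z\Delta^{10}.\]
The form $\Delta\in R$ has degree $120\cdot119=14280$ and vanishes at no point of $\Sigma$. The polynomial $F\in R[\theta]$ is monic of degree $120$. The next lemma is the usual Newton--Krasner approximation argument.

\begin{lemma}\label{lemma:cover}
The polynomial $F$ is irreducible over $\Frac R$. Let $V$ be the normalization of $\operatorname{Spec}R$ in the field $(\Frac R)[\theta]/(F)$. Then $V$ has exactly one point $o$ over the origin, and $\widehat\O_{V,o}\cong\C[[y,z]]$ as an $R$-algebra. Under this isomorphism, the trace from $\C(V)$ to $\Frac R$ is $h\mapsto\sum_{g\in G}gh$.
\end{lemma}

\begin{proof}
Since $P'(\ell)$ divides $\Delta$ in $\C[y]$, Taylor's formula gives
\[F\bigl(\ell+P'(\ell)\xi\bigr)=P'(\ell)^2\Bigl(\xi+\xi^2Q(\xi)-\frac{z\Delta^{10}}{P'(\ell)^2}\Bigr)\]
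with $Q\in\C[y][\xi]$. By the formal implicit function theorem, $F$ has a root in $\C[[y,z]]$ whose linear part is $\ell$. The $G$-translates of this root are distinct, so they are all the roots of $F$.

Let $\widehat R=\C[[y,z]]^G$. We have shown that $F$ is irreducible over $\Frac\widehat R$ and that one root generates the Galois extension $\Frac\C[[y,z]]$. This gives the formula for the trace. Since $R$ is excellent, normalization commutes with completion, and so $\O(V)\otimes_R\widehat R\cong\C[[y,z]]$. This ring is local, which proves the remaining assertions.
\end{proof}

Fix $n\geq3$. Let $U=V\times\A^{n-3}$, with coordinates $t_1,\dots,t_{n-3}$ on the second factor, and let $x=(o,0)$. Then $x$ is a smooth point with formal coordinates $y_1,y_2,z,t_1,\dots,t_{n-3}$. By Lemmas \ref{lemma:psi} and \ref{lemma:cover}, the map
\[\Phi=(z,\psi',\psi,t_1,\dots,t_{n-3}):U\longrightarrow\A^n\]
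is finite of degree $3000$, and $\Phi^{-1}(0)=\{x\}$.

\begin{Def}\label{def:X}
Give the coordinates $z,\psi',\psi,t_i$ of $\A^n$ the weights $120,25,1,1$, and compactify $\A^n$ to $\PP=\PP(1,120,25,1,\dots,1)$. Let $\overline X$ be the normalization of $\PP$ in $\C(U)$, and let $\overline L$ be the pullback of the hyperplane at infinity. Let $\pi:X\to\overline X$ be a log resolution of $(\overline X,\overline L)$ obtained by blowing up centers away from $x$, and put $L=\pi^*\overline L$.
\end{Def}

The $\Q$-divisor $\overline L$ is ample, and $\overline L^n=3000/(120\cdot25)=1$. Hence $L$ is semiample and big. Its support has simple normal crossings and does not contain $x$. The order of $L$ along a valuation $v$ is
\begin{equation}\label{eq:phi}
\varphi(v)=\max\Bigl\{0,\ -\frac{v(z)}{120},\ -\frac{v(\psi')}{25},\ -v(\psi),\ -v(t_1),\dots,-v(t_{n-3})\Bigr\}.
\end{equation}

We need to relate valuations to points of $S$. Let $Z\subseteq U$ be a subvariety and $v$ a $\Z$-valued valuation of $\C(Z)$ over $\C$. Extend $v$ to an algebraic closure, and choose there elements $y_1,y_2$ whose invariants are $f|_Z,a|_Z,b|_Z$. Put
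\[\tau=\min\{v(y_1),\,v(y_2),\,v(z)/10\}.\]
If $\tau<0$, choose $\rho$ with $v(\rho)=\tau$. The reduction of $(y_1/\rho,y_2/\rho,z/\rho^{10})$ is a point $c(v)$ of $S$ with coordinates in the residue field. For every homogeneous $q\in\C[y,z]$,
\begin{equation}\label{eq:center}
v(q)\geq\tau\deg q,\quad\text{with equality if and only if $q$ does not vanish at $c(v)$.}
\end{equation}

\begin{lemma}\label{lemma:ramified}
If $\tau<0$ and $c(v)\in\Sigma$, then $v(z)$ is divisible by $120$.
\end{lemma}

\begin{proof}
By \eqref{eq:center}, $v(z)=10\tau$ and $v(\Delta)=14280\tau$. The function $\theta$ is regular on $U$ and satisfies $P(\theta)=z\Delta^{10}$, so
\[v(P(\theta))=14281\,v(z)<120\tau.\]
Since $v(g\ell)\geq\tau$ for all $g$, this forces $v(\theta)<\tau$ and $v(P(\theta))=120\,v(\theta)$. Now use $v(\theta)\in\Z$ and $14281\equiv1\pmod{120}$.
\end{proof}

\begin{prop}\label{prop:degree}
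Every subvariety $Z\subseteq X$ of dimension $d$ through $x$ satisfies $L^d\cdot Z\geq1$.
\end{prop}

\begin{proof}
As $\pi$ is an isomorphism near $x$, we may work on $\overline X$. We use induction on $d$, the case $d=0$ being trivial. The pullback of a coordinate hyperplane of weight $k$ is an effective $\Q$-Cartier divisor, $\Q$-linearly equivalent to $k\overline L$. On $U$ it is the divisor of the corresponding component of $\Phi$, and it passes through $x$.

Suppose that one of $\psi,t_1,\dots,t_{n-3}$ is not identically zero on $Z$. Cutting $Z$ with its divisor gives $\overline L^d\cdot Z\geq\overline L^{d-1}\cdot Z'$ for a subvariety $Z'$ through $x$, and we conclude by induction. So we may assume that $Z$ is contained in the closure $Y$ of
\[\{\psi=t_1=\dots=t_{n-3}=0\}\subset U.\]
\begin{enumerate}
\item Suppose that $d=2$. Every component of $Y$ is a surface mapping finitely onto the plane $\PP(1,120,25)$, so it contains $x$. The completed local ring of $Y$ at $x$ is $\C[[y,z]]/(\psi)$. It is a domain, because $\psi$ is homogeneous and irreducible. Hence $Y$ is irreducible and generically reduced. The preimage of the plane has no component at infinity, since $\overline X\to\PP$ is finite. Thus $Z$ is the intersection cycle of $n-2$ divisors of class $\overline L$, and $\overline L^2\cdot Z=\overline L^n=1$.

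\item Suppose that $d=1$ and $\psi'|_Z\neq0$. Let $\nu$ be the order of vanishing along a branch of $Z$ at $x$. Then $\nu(y_1),\nu(y_2)\geq1$. The equation $\psi=0$ is homogeneous and monic in $z$, so $\nu(z)\geq10$. Therefore $25\,\overline L\cdot Z\geq\nu(\psi')\geq50$.

\item Suppose that $d=1$ and $\psi'|_Z=0$. Then $z$ is not constant on $Z$. Let $v$ be a place of $Z$ at which $z$ has a pole. We have $\tau<0$, and $c(v)\in\Sigma$ by Lemma \ref{lemma:psi}(2). By Lemma \ref{lemma:ramified}, $\overline L\cdot Z\geq\varphi(v)\geq-v(z)/120\geq1$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:integral}
The divisor $5L$ has integer coefficients.
\end{prop}

\begin{proof}
Let $v$ be the valuation of a prime divisor of $X$. By \eqref{eq:phi}, it suffices to show that
\[N=\max\Bigl\{0,\ -\frac{v(z)}{24},\ -\frac{v(\psi')}{5},\ -5v(\psi)\Bigr\}\]
is an integer. If $\tau\geq0$, then $N=0$. Assume that $\tau<0$. By \eqref{eq:center}, the first three entries are at most $-10\tau$.
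\begin{enumerate}
\item Suppose that $\psi$ does not vanish at $c(v)$. Then $-5v(\psi)=-300\tau$ is the largest entry, and it is an integer.

\item Suppose that $\psi$ vanishes at $c(v)$ and $\psi'$ does not. Then the third entry equals $-10\tau$, and $50\tau=v(\psi')$ is an integer. The forms $a$ and $b$ have no common zero on the curve $\psi=0$, so $20\tau$ or $30\tau$ is an integer too. Hence $10\tau\in\Z$, and $N=\max\{-10\tau,-5v(\psi)\}\in\Z$.

\item Suppose that $c(v)\in\Sigma$. By Lemma \ref{lemma:ramified}, only the third entry can fail to be an integer. Make the substitution \eqref{eq:subst}, choosing the sign of $u$ so that $v(\alpha)>0$ and $v(\delta)>0$. Then $v(u)=v(z)$, and \eqref{eq:f} gives
\[v(\delta)=5v(f)-6v(z)\in5\Z.\]
If $v(\delta)<4v(\alpha)$, or if $\delta/\alpha^4$ is a unit with residue $-1/12$, then \eqref{eq:dpsi} gives $v(\psi')=5v(z)+v(\delta)\in5\Z$, and we are done. In all other cases, \eqref{eq:psi} and \eqref{eq:dpsi} give
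\[v(\psi)=6v(z)+5v(\alpha),\qquad v(\psi')\geq5v(z)+4v(\alpha)=\frac{v(z)+4v(\psi)}5.\]
It follows that
\[-\frac{v(\psi')}5\leq\frac{120}{125}\Bigl(-\frac{v(z)}{24}\Bigr)+\frac4{125}\bigl(-5v(\psi)\bigr)\leq\frac{124}{125}N.\]
Since $N>0$, the maximum is attained by one of the other entries.
\end{enumerate}
By Lemma \ref{lemma:psi}(2), there are no further cases.
\end{proof}

\section{Separation of Tangent Vectors by Adjoint Line Bundles}\label{Sec-proof}

We will study adjoint sections through their traces. For this we recall the logarithmic order of a form.

\begin{Def}
Let $\eta$ be a rational form of top degree on a variety, and let $v=c\cdot\ord_E$ be a divisorial valuation, where $E$ is a prime divisor on a smooth model and $c\in\Q_{>0}$. We put $A_v(\eta)=c\,(1+\ord_E\eta)$.
\end{Def}

Clearly $A_v(h\eta)=v(h)+A_v(\eta)$. By the Hurwitz formula, $A_v(\eta)$ does not change when $\eta$ is pulled back to a finite extension of the function field and $v$ is extended to it. If $v$ is monomial in local coordinates $\xi_1,\dots,\xi_n$, then $A_v(d\xi_1\wedge\dots\wedge d\xi_n)=\sum v(\xi_i)$.

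Consider the form
\[\Omega=dy_1\wedge dy_2\wedge dz\wedge dt_1\wedge\dots\wedge dt_{n-3}.\]
It is $G$-invariant, so it is defined over the field $K_0=\C(y,z,t)^G$. In particular it is a rational form on $X$. By Lemma \ref{lemma:cover}, it generates $\O_X(K_X)$ at $x$. Note also that \eqref{eq:phi} defines $\varphi(v)$ for a valuation of any extension of $K_0$, and that $\varphi(v)$ depends only on $v|_{K_0}$.

\begin{lemma}\label{lemma:key}
Let $s\in\C[y,z,t]^G$ and $m\leq n+2+\frac4{25}$. Suppose that
\begin{equation}\label{eq:klt}
A_v(s\Omega)+m\varphi(v)>0
\end{equation}
for every divisorial valuation $v$ of $\C(y,z,t)$. Then the monomial $z$ does not occur in $s$.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$ and a linear form $\lambda$ in $y_1,y_2$ which does not vanish at $p$. Then $\C(y,z,t)=\C(S)(\lambda,t)$. For $q_{i,J}\in\C(S)$, put
\[v\Bigl(\sum q_{i,J}\lambda^it^J\Bigr)=\min_{i,J}\bigl\{719\,w_p(q_{i,J})-300\,i-25\,|J|\bigr\}.\]
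This valuation is monomial in $\alpha,\beta,\lambda^{-1},t_1^{-1},\dots,t_{n-3}^{-1}$ with positive integer weights, so it is divisorial. By \eqref{eq:initial},
\begin{align*}
v(z)&=-3000, & v(\psi')&=719\cdot20-300\cdot50=-620,\\
v(t_i)&=-25, & v(\psi)&=719\cdot25-300\cdot60=-25.
\end{align*}
Hence $\varphi(v)=25$. Up to a unit at $p$, the form $dy_1\wedge dy_2\wedge dz$ equals $\lambda^{11}d\lambda\wedge d\alpha\wedge d\beta$. Therefore
\[A_v(\Omega)=719\cdot9-300\cdot12-25(n-3)=2871-25(n-3).\]
Now \eqref{eq:klt} gives
\[v(s)>-2871-25(m-n+3)\geq-2871-129=-3000.\]

By Theorem \ref{thm:Klein}, the part of $s(y,z,0)$ of degree $10$ is $cz$ for some $c\in\C$. If $c\neq0$, the definition of $v$ gives $v(s)\leq v(z)=-3000$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq3$ there are a smooth projective variety $X$ of dimension $n$, a point $x\in X$, a subscheme $\zeta$ of length two supported at $x$, and a semiample and big $\Q$-divisor $L$ with the following properties.
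\begin{enumerate}
\item The divisor $5L$ is integral. Its support has simple normal crossings and does not contain $x$.
\item We have $L^d\cdot Z\geq1$ for every subvariety $Z\subseteq X$ of dimension $d$ through $x$.
\item For every rational number $0<m\leq n+2+\frac4{25}$, the restriction map
\[H^0\bigl(X,\O_X(K_X+\ceil{mL})\bigr)\longrightarrow\O_X(K_X+\ceil{mL})\otimes\O_\zeta\]
is not surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$, $x$ and $L$ as in Definition \ref{def:X}, and let $\zeta$ be defined by the ideal $(y_1,y_2,z^2,t_1,\dots,t_{n-3})$ of $\widehat\O_{X,x}$. Properties (1) and (2) follow from Propositions \ref{prop:integral} and \ref{prop:degree}.

A section of $K_X+\ceil{mL}$ is a rational form $h\Omega$ with $h\in\C(X)$ and $\operatorname{div}(h\Omega)+\ceil{mL}\geq0$. In particular $h$ is regular at $x$. The divisor $B=\ceil{mL}-mL$ has simple normal crossing support and coefficients in $[0,1)$, so $(X,B)$ is klt. Since $\operatorname{div}(h\Omega)+mL\geq-B$, we get
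\[v(h)+A_v(\Omega)+m\varphi(v)>0\]
for every divisorial valuation $v$ of $\C(X)$.

Let $K_1$ be a finite Galois extension of $K_0$ containing $\C(X)$ and $\C(y,z,t)$. The same inequality holds for the divisorial valuations of $K_1$. Its last two terms depend only on $v|_{K_0}$, so it also holds for every conjugate of $h$. Hence it holds for the trace
\[s=\operatorname{Tr}_{\C(X)/K_0}(h).\]
In other words, $s$ satisfies \eqref{eq:klt}. If $v$ is the valuation of a prime divisor of $\operatorname{Spec}\C[y,z,t]$, then $\varphi(v)=0$ and $A_v(\Omega)=1$, so $v(s)\geq0$. Thus $s\in\C[y,z,t]^G$. By Lemma \ref{lemma:key}, the coefficient of $z$ in $s$ is zero.

On the other hand, Lemma \ref{lemma:cover} gives $s=\sum_{g\in G}gh$ in $\C[[y,z,t]]$. The coefficient of $z$ in this sum is $120\,\frac{\partial h}{\partial z}(x)$. So $\frac{\partial h}{\partial z}(x)=0$ for every section $h\Omega$, and $z\Omega|_\zeta$ is not in the image of the restriction map.
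\end{proof}

\begin{cor}\label{cor:line-bundle}
There are a smooth projective $3$-fold $X$, a point $x$ and a semiample and big line bundle $M$ such that $M^d\cdot Z\geq5^d$ for every subvariety $Z$ of dimension $d$ through $x$, and such that $|K_X+M|$ is free at $x$ but is not an immersion there.
\end{cor}

\begin{proof}
Take $n=3$ and $M=5L$ in Theorem \ref{thm:main}. Freeness at $x$ follows from Theorem \ref{thm:EL}.
\end{proof}

\begin{cor}\label{cor:ample}
For every $n\geq3$ there are a smooth projective $n$-fold $X$, a point $x$ and an ample $\Q$-divisor $H$, whose support has simple normal crossings and avoids $x$, such that
\[H^d\cdot Z>\bigl(n+2+\tfrac17\bigr)^d\]
for every subvariety $Z$ of dimension $d\geq1$ through $x$, and such that $K_X+\ceil H$ does not separate tangent vectors at $x$.
\end{cor}

\begin{proof}
By the choice of $\pi$, there is an effective divisor $E$ such that $-E$ is $\pi$-ample, $x\notin\Supp E$, and $\Supp(L+E)$ has simple normal crossings. Put $m=n+2+\frac4{25}$ and $H=mL-\varepsilon E$. For small rational $\varepsilon>0$, the difference $H-(n+2+\frac17)L$ is ample. Since $L$ is nef, this gives the ampleness of $H$ and the inequalities. Finally, $\ceil H\leq\ceil{mL}$ with equality near $x$, so Theorem \ref{thm:main}(3) applies.
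\end{proof}

\begin{rmk}
Whenever $n\equiv3\pmod5$, the divisor $M=(n+2)L$ of Theorem \ref{thm:main} is a line bundle. So \eqref{eq:numerical} is insufficient for nef and big line bundles in all of these dimensions.
\end{rmk}

\end{document}
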